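\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{NB}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\Tc}{\mathrm{T}^c}
\newcommand{\Tv}{\mathrm{T}^v}
\newcommand{\Th}{\mathrm{T}^h}
\newcommand{\hk}{\mathbin{\lrcorner}}

\begin{document}

\title[The canonical $\G_2$-structure and its spinors]
{The canonical $\G_2$-structure of a $3$-Sasakian manifold and its spinors: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C25; Secondary 53C27, 53C29}

\begin{abstract}
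Agricola and Friedrich showed that every $7$-dimensional $3$-Sasakian manifold
carries a cocalibrated $\G_2$-structure with parallel characteristic torsion,
whose spinor field generates the Riemannian Killing spinors. We give a short
proof, based on a connection for which all the tensors and spinors involved are
parallel by construction. One curvature identity then shows that the
characteristic connection has no further parallel spinors. It also determines
the holonomy algebra, for which the original statement needs one exception, the
Aloff--Wallach space $N(1,1)$.
\end{abstract}

\maketitle

\section{Introduction}\noindent
A $3$-Sasakian manifold carries three Sasakian structures related like the
imaginary quaternions \cite{BG}. In dimension seven, its Killing spinors were
studied by Friedrich and Kath \cite{FK} and its $\G_2$-structures in
\cite{FKMS}. Agricola and Friedrich \cite{AF} singled out one of these
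structures, the \emph{canonical} one. They proved that it is cocalibrated, that
its characteristic connection $\nabla^c$ has parallel torsion, and that its
spinor field $\Psi_0$ is a generalized Killing spinor whose Clifford products
with the Reeb vector fields are Riemannian Killing spinors. They also showed
that $\Psi_0$ spans the space of $\nabla^c$-parallel spinors. Their proof uses
the existence theorem and the torsion formula of Friedrich and Ivanov \cite{FI},
computations in the real spin representation and, for the last statement, the
Casimir operator and a classification result from \cite{Fr}. Later, Moroianu and
Semmelmann \cite{MS1} obtained $\Psi_0$ from the parallel spinors of the
hyperk\"ahler cone, and Agricola and Dileo \cite{AD} extended the construction
to $3$-$(\alpha,\delta)$-Sasaki manifolds within their theory of canonical
connections.

\medskip\noindent
This note proves Theorems 3.1, 4.1, 5.1, 5.2 and 6.1 of \cite{AF}, with one
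correction explained below, and uses none of these tools. We start from the
connection $\nabla^0$ that makes the Reeb fields parallel and is the projected
Levi-Civita connection on their orthogonal complement. The Sasakian equations
say at once that $\nabla^0$ preserves the whole $3$-Sasakian structure, hence
also the $\G_2$-structure and $\Psi_0$. Both $\nabla^g$ and $\nabla^c$ differ
from $\nabla^0$ by explicit $2$-forms, and it remains only to let these act.
The connection $\nabla^0$ is not new. Harland and N\"olle \cite[\S 3.4]{HN}
introduced it with the Killing spinors already at hand, and a connection that is
flat on the vertical bundle is also the key to the converse theorem in
\cite{MS2}. Our contribution is to take $\nabla^0$ as the starting point, so
that both $\nabla^c$ and the Killing spinors come out of it.

\medskip\noindent
The correction concerns the second sentence of \cite[Thm 5.1]{AF}, according to
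which the holonomy algebra of $\nabla^c$ is always $\su(2)\oplus\su_c(2)$. This
fails for $N(1,1)=\SU(3)/\U(1)$. In Theorem \ref{thm:hol} we prove it for every
other compact, simply-connected $3$-Sasakian $7$-manifold. All our other
statements hold without completeness or simple connectivity.

\section{An $\SU(2)$-connection on a $3$-Sasakian manifold}\noindent
Let $(M^7,g)$ be a connected Riemannian manifold. We identify vectors with
$1$-forms, and a $2$-form $a$ with the skew-symmetric endomorphism
$X\mapsto X\hk a$. The triple $(\alpha,\beta,\gamma)$ is always a cyclic
permutation of $(1,2,3)$, and $\sum$ denotes the sum over these three
permutations.

A \emph{$3$-Sasakian structure} consists of orthonormal vector fields
$\xi_\alpha$, with dual forms $\eta_\alpha$, and skew-symmetric endomorphisms
$\varphi_\alpha$ such that
\begin{equation}\label{sas}
\nabla^g_X\xi_\alpha=-\varphi_\alpha X,\qquad
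(\nabla^g_X\varphi_\alpha)Y=g(X,Y)\,\xi_\alpha-\eta_\alpha(Y)\,X
\end{equation}
and such that the following algebraic relations hold. On the vertical bundle
$\Tv=\mathrm{Lin}(\xi_1,\xi_2,\xi_3)$ one has $\varphi_\alpha\xi_\alpha=0$ and
$\varphi_\alpha\xi_\beta=-\varphi_\beta\xi_\alpha=\xi_\gamma$. On the horizontal
bundle $\Th=(\Tv)^\perp$ one has $\varphi_\alpha^2=-\mathrm{Id}$ and
$\varphi_\alpha\varphi_\beta=\varphi_\gamma$.

Any horizontal unit vector $e_4$ determines an \emph{adapted} orthonormal frame
by $e_\alpha=\xi_\alpha$ and $e_{4+\alpha}=\varphi_\alpha e_4$. We write
$\eta_1,\dots,\eta_7$ for the dual frame and $\eta_{ij\dots}$ for its wedge
products, and we orient $M^7$ by $\eta_{1\dots7}$. The horizontal parts of the
$\varphi_\alpha$ are the $2$-forms
\[
\sigma_1=\eta_{45}+\eta_{67},\qquad \sigma_2=\eta_{46}-\eta_{57},\qquad
\sigma_3=\eta_{47}+\eta_{56}.
\]
Put $\nu:=\eta_{4567}$. The first equation in \eqref{sas} gives $d\eta_\alpha$,
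and we have
\begin{equation}\label{deta}
d\eta_\alpha=-2(\eta_{\beta\gamma}+\sigma_\alpha),\qquad
\sigma_\alpha\wedge\sigma_\alpha=2\nu .
\end{equation}

\begin{dfn}
Let $\nabla^0$ be the metric connection given by $\nabla^0\xi_\alpha=0$ and
$\nabla^0_XY=(\nabla^g_XY)^h$ for $Y\in\Gamma(\Th)$, where the superscript $h$
denotes the horizontal part.
\end{dfn}

\begin{lem}\label{lem:0}
The tensors $\xi_\alpha$ and $\sigma_\alpha$ are $\nabla^0$-parallel. The
difference $A_X:=\nabla^g_X-\nabla^0_X$ is given by
\begin{equation}\label{A}
A_{\xi_\alpha}=\eta_{\beta\gamma},\qquad
A_X=-\sum\eta_\alpha\wedge\varphi_\alpha X\quad\text{for }X\in\Th .
\end{equation}
\end{lem}

\begin{proof}
The connection $\nabla^0$ preserves $\Tv$ and $\Th$, and $\sigma_\alpha$
vanishes on $\Tv$. For horizontal $Y$, \eqref{sas} gives
$(\nabla^0_X\sigma_\alpha)Y=((\nabla^g_X\varphi_\alpha)Y)^h=0$. The
skew-symmetric map $A_X$ sends $\Th$ into $\Tv$, so it is determined by
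$A_X\xi_\alpha=-\varphi_\alpha X$. This is \eqref{A}.
\end{proof}

\section{The characteristic connection of the canonical $\G_2$-structure}\noindent
Following \cite{AF}, put $F_1:=\eta_{123}$ and
$F_2:=-\sum\eta_\alpha\wedge\sigma_\alpha$. The \emph{canonical
$\G_2$-structure} is
\begin{equation}\label{omega}
\omega:=F_1+F_2=\eta_{123}-\eta_{145}-\eta_{167}-\eta_{246}+\eta_{257}
-\eta_{347}-\eta_{356}.
\end{equation}
A metric connection with totally skew-symmetric torsion that preserves $\omega$
is called \emph{characteristic}. There is at most one \cite{FI}; Remark
\ref{NB:unique} recalls why. We define
\[
\Tc:=\sum\eta_\alpha\wedge d\eta_\alpha=2F_2-6F_1=2\omega-8F_1,\qquad
\nabla^c_X:=\nabla^g_X+\tfrac12\,X\hk\Tc .
\]
We also need the $\nabla^0$-parallel $2$-forms
\[
B_\alpha:=2\eta_{\beta\gamma}+\sigma_\alpha .
\]
The endomorphism $B_\alpha$ maps $(\xi_\alpha,\xi_\beta,\xi_\gamma)$ to
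$(0,2\xi_\gamma,-2\xi_\beta)$. By the quaternion relations, the commutator with
$B_\alpha$ maps $(\sigma_\alpha,\sigma_\beta,\sigma_\gamma)$ to
$(0,2\sigma_\gamma,-2\sigma_\beta)$. Both triples thus undergo the same
infinitesimal rotation. Consequently $B_\alpha$, acting as a derivation,
annihilates $F_1$ and $F_2$, and $[B_\alpha,B_\beta]=2B_\gamma$.

\begin{thm}\label{thm:conn}
The connection $\nabla^c$ is the characteristic connection of $\omega$. It
preserves the splitting $TM^7=\Tv\oplus\Th$, and $\nabla^c\Tc=0$. The structure
$\omega$ is cocalibrated, $d*\omega=0$, and
\begin{gather*}
\Tc=6\,\omega-*d\omega,\qquad (d\omega,*\omega)=36,\qquad |\Tc|^2=60,\\
d*\Tc=0,\qquad d\Tc=-4*\Tc,\qquad d\omega=\tfrac12\,d*d\omega-12*\omega .
\end{gather*}
\end{thm}

\begin{proof}
For horizontal $X$ we have
$\frac12X\hk\Tc=\sum\eta_\alpha\wedge\varphi_\alpha X=-A_X$, while
$\frac12\xi_\alpha\hk\Tc=-\sigma_\alpha-3\eta_{\beta\gamma}
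=-A_{\xi_\alpha}-B_\alpha$. Hence
\begin{equation}\label{key}
\nabla^c_X=\nabla^0_X-\sum\eta_\alpha(X)\,B_\alpha .
\end{equation}
Both $\nabla^0$ and the $B_\alpha$ preserve the splitting and annihilate $F_1$
and $F_2$. So does $\nabla^c$, and therefore $\nabla^c\omega=\nabla^c\Tc=0$.

Since $*F_1=\nu$ and $*F_2=-\sum\eta_{\beta\gamma}\wedge\sigma_\alpha$,
equation \eqref{deta} yields
\[
dF_1=\sum d\eta_\alpha\wedge\eta_{\beta\gamma}=2*F_2,\qquad
d\Tc=\sum d\eta_\alpha\wedge d\eta_\alpha=24*F_1-8*F_2=-4*\Tc .
\]
Thus $*F_2$ and $*\Tc$ are exact, and so is their linear combination $*\omega$.
Next, $d\omega=\frac12d\Tc+4\,dF_1=*(12F_1+4F_2)=*(6\omega-\Tc)$. It follows
that $d*d\omega=6\,d\omega+4*\Tc=2\,d\omega+24*\omega$. The values $36$ and $60$
come from $|F_1|^2=1$, $|F_2|^2=6$ and $(F_1,F_2)=0$.
\end{proof}

\section{The canonical spinor and the Killing spinors}\noindent
We recall the linear algebra that defines the canonical spinor \cite{FKMS}. A
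$\G_2$-structure induces a spin structure. Let $\Sigma$ be its real spinor
bundle, of rank $8$, with $X\cdot X=-|X|^2$. For the appropriate choice of the
sign of Clifford multiplication, $\omega$ has the simple eigenvalue $-7$ on
$\Sigma$. The eigenline is spanned by a unit spinor field $\Psi_0$, the
\emph{canonical spinor}, and $\Sigma=\R\,\Psi_0\oplus TM^7\cdot\Psi_0$.

A metric connection $\nabla^g_X+a_X$ acts on spinors as
$\nabla^g_X+\frac12a_X\cdot{}$. If it preserves $\omega$, it preserves the
eigenline and hence its unit section. Therefore
\begin{equation}\label{par}
\nabla^0\Psi_0=\nabla^c\Psi_0=0,\qquad
\nabla^g_X\Psi_0=\tfrac12\,A_X\cdot\Psi_0 .
\end{equation}

\begin{lem}\label{lem:cl}
Let $X\perp\xi_\alpha$ be vertical or horizontal, and put $\varepsilon=1$ in the
first case and $\varepsilon=-1$ in the second. Then
$\xi_\alpha\cdot X\cdot\Psi_0=\varepsilon\,\varphi_\alpha X\cdot\Psi_0$.
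\end{lem}

\begin{proof}
The seven signed monomials in \eqref{omega} act as isometries of $\Sigma$, and
their sum maps $\Psi_0$ to $-7\Psi_0$. So each of them maps $\Psi_0$ to
$-\Psi_0$. If $|X|=1$, then $\varepsilon\,\xi_\alpha\wedge X\wedge\varphi_\alpha X$
is one of these monomials; in the horizontal case take $e_4=X$. Hence
$\varepsilon\,\xi_\alpha\cdot X\cdot\varphi_\alpha X\cdot\Psi_0=-\Psi_0$. Now
multiply by $\varphi_\alpha X$.
\end{proof}

\begin{thm}\label{thm:spin}
The canonical spinor satisfies
\[
\nabla^g_X\Psi_0=\tfrac12\,X\cdot\Psi_0\quad\text{for }X\in\Tv,\qquad
\nabla^g_X\Psi_0=-\tfrac32\,X\cdot\Psi_0\quad\text{for }X\in\Th ,
\]
and $D^g\Psi_0=\frac92\Psi_0$ for the Riemannian Dirac operator $D^g$. The three
orthonormal spinor fields $\Psi_\alpha:=\xi_\alpha\cdot\Psi_0$ are Riemannian
Killing spinors,
\[
\nabla^g_X\Psi_\alpha=\tfrac12\,X\cdot\Psi_\alpha\quad\text{for all }X\in TM^7 .
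\]
\end{thm}

\begin{proof}
By \eqref{A}, \eqref{par} and Lemma \ref{lem:cl}, we have
$\nabla^g_{\xi_\alpha}\Psi_0=\frac12\xi_\beta\cdot\xi_\gamma\cdot\Psi_0
=\frac12\xi_\alpha\cdot\Psi_0$ and, for horizontal $X$,
\[
\nabla^g_X\Psi_0=-\tfrac12\sum\xi_\alpha\cdot\varphi_\alpha X\cdot\Psi_0
=\tfrac12\sum\varphi_\alpha^2X\cdot\Psi_0=-\tfrac32\,X\cdot\Psi_0 .
\]
The Dirac eigenvalue is $-3\cdot\frac12+4\cdot\frac32=\frac92$. For $X$ as in
Lemma \ref{lem:cl}, the two equations just proved read
$\nabla^g_X\Psi_0=(\varepsilon-\frac12)X\cdot\Psi_0$. Hence
\[
\nabla^g_X\Psi_\alpha
=-\varphi_\alpha X\cdot\Psi_0+(\varepsilon-\tfrac12)\,\xi_\alpha\cdot X\cdot\Psi_0
=-\tfrac12\,\xi_\alpha\cdot X\cdot\Psi_0=\tfrac12\,X\cdot\Psi_\alpha .
\]
In the remaining direction,
$\nabla^g_{\xi_\alpha}\Psi_\alpha=\xi_\alpha\cdot\nabla^g_{\xi_\alpha}\Psi_0
=\frac12\xi_\alpha\cdot\Psi_\alpha$.
\end{proof}

\begin{NB}\label{NB:unique}
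Suppose that the torsions of two characteristic connections differ by the
$3$-form $S$. Both connections annihilate $\Psi_0$, so $(X\hk S)\cdot\Psi_0=0$
for all $X$. The identities $3S=\sum_{i=1}^7e_i\cdot(e_i\hk S)$ and
$X\cdot S+S\cdot X=-2\,X\hk S$ then give $S\cdot\Psi_0=0$ and
$S\cdot X\cdot\Psi_0=0$. So $S$ acts as zero on $\Sigma$. Being odd, it also
acts as zero on the other irreducible module of
$\mathrm{Cl}_7\cong\R(8)\oplus\R(8)$, which differs from $\Sigma$ only by the
sign of Clifford multiplication. Hence $S=0$.
\end{NB}

\section{Parallel fields and holonomy of the characteristic connection}\noindent
Let $\su(2)$ denote the anti-self-dual $2$-forms on $\Th$, that is, the
skew-symmetric endomorphisms that vanish on $\Tv$ and commute with all
$\sigma_\alpha$. Put $\su_c(2):=\mathrm{Lin}(B_1,B_2,B_3)$. These two Lie
algebras commute. By Lemma \ref{lem:0}, the connection form of $\nabla^0$ in an
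adapted frame takes values in $\su(2)$. So \eqref{key} shows that
$\hol(\nabla^c)\subset\su(2)\oplus\su_c(2)$.

We write $R^g,R^0,R^c$ for the curvatures, with
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. For $2$-forms $a,b$, the symbol
$a\otimes b$ denotes the tensor $(X,Y)\mapsto a(X,Y)\,b$. Since the $B_\alpha$
are $\nabla^0$-parallel, \eqref{key} and \eqref{deta} give
\begin{equation}\label{Rc}
R^c=R^0+\sum\big(-d\eta_\alpha\otimes B_\alpha
+\eta_{\beta\gamma}\otimes[B_\beta,B_\gamma]\big)
=R^0+2\sum B_\alpha\otimes B_\alpha .
\end{equation}
For horizontal $Z,W$ and arbitrary $X,Y$ we have
$\nabla^g_XZ=\nabla^0_XZ+\sum\sigma_\alpha(X,Z)\xi_\alpha$, so the Gauss
equation of the subbundle $\Th$ is
\begin{equation}\label{gauss}
\begin{split}
g(R^0(X,Y)Z,W)={}&g(R^g(X,Y)Z,W)\\
&+\sum\big(\sigma_\alpha(Y,Z)\sigma_\alpha(X,W)
-\sigma_\alpha(X,Z)\sigma_\alpha(Y,W)\big).
\end{split}
\end{equation}
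By \eqref{sas},
$R^g(Z,W)\xi_\alpha=\eta_\alpha(W)Z-\eta_\alpha(Z)W=0$. The pair symmetry of
$R^g$ and \eqref{gauss} therefore give $R^0(\xi_\alpha,\cdot)=0$, and \eqref{Rc}
yields
\begin{equation}\label{vert}
R^c(\xi_\beta,\xi_\gamma)=4B_\alpha .
\end{equation}

\begin{thm}\label{thm:par}
Every $\nabla^c$-parallel vector field is zero, and every $\nabla^c$-parallel
spinor field is a constant multiple of $\Psi_0$.
\end{thm}

\begin{proof}
By \eqref{vert}, a parallel vector field lies in the kernel of each $B_\alpha$.
This kernel is $\R\,\xi_\alpha$, so the field vanishes. Any spinor field can be
written uniquely as $f\Psi_0+X\cdot\Psi_0$. Since $\nabla^c\Psi_0=0$, it is
parallel exactly when $df=0$ and $\nabla^cX=0$.
\end{proof}

\noindent
For the holonomy algebra we use two classical facts. The first is that the
simply-connected space $N(1,1)=\SU(3)/\{\mathrm{diag}(z,z,z^{-2}):|z|=1\}$
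carries an $\SU(3)$-invariant $3$-Sasakian structure \cite[Ch.~13]{BG}. The
second is \cite[Ch.~VI, Thm 7.8]{KN}. It concerns two connected,
simply-connected manifolds with complete linear connections whose torsion and
curvature are parallel. Any linear isomorphism between tangent spaces that
matches the torsions and the curvatures is then the differential of an affine
isomorphism.

\begin{thm}\label{thm:hol}
Let $M^7$ be compact and simply-connected. Then
$\hol(\nabla^c)=\su(2)\oplus\su_c(2)$, unless $(M^7,g,\omega)$ is isomorphic to
$N(1,1)$ with its canonical $\G_2$-structure. In that case
$\hol(\nabla^c)=\mathfrak{u}(1)\oplus\su_c(2)$.
\end{thm}

\begin{proof}
By \eqref{vert}, $\hol(\nabla^c)=\mathfrak h\oplus\su_c(2)$ for a subalgebra
$\mathfrak h\subset\su(2)$. By \eqref{Rc}, $\mathfrak h$ contains the values of
$R^0$. For horizontal vectors, the cyclic sum of \eqref{gauss} over $X,Y,Z$ and
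the first Bianchi identity give
\begin{equation}\label{bianchi}
\mathop{\mathfrak S}_{X,Y,Z}\,g(R^0(X,Y)Z,W)
=\sum(\sigma_\alpha\wedge\sigma_\alpha)(X,Y,Z,W)=6\,\nu(X,Y,Z,W).
\end{equation}
Thus $\mathfrak h\neq0$. Either $\mathfrak h=\su(2)$, or $\mathfrak h=\R\,\tau$
for some $\tau$ with $|\tau|^2=2$.

Suppose that $\mathfrak h=\R\,\tau$. Then $\tau$ is central in $\hol(\nabla^c)$
and extends to a $\nabla^c$-parallel form. By \eqref{gauss}, the horizontal
tensor $R^0$ is pair symmetric, so $R^0=f\,\tau\otimes\tau$ for a function $f$.
Since $\tau\wedge\tau=-2\nu$, equation \eqref{bianchi} forces $f=-6$. Hence
\[
R^c=-6\,\tau\otimes\tau+2\sum B_\alpha\otimes B_\alpha .
\]
The last sum is $\nabla^0$-parallel and $\su_c(2)$-invariant, so
$\nabla^cR^c=0$. The connection $\nabla^c$ is complete, because it has the same
geodesics as $\nabla^g$. As $\SU(2)$ acts transitively on the spheres in
$\su(2)$, there is an adapted frame with $\tau=\eta_{45}-\eta_{67}$. In such a
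frame the components of $g$, $\omega$, $\Tc$ and $R^c$ do not depend on $M^7$.
So any two manifolds with $\dim\mathfrak h=1$ are related by an affine
isomorphism, which also matches the parallel tensors $g$ and $\omega$.

It remains to show that $\dim\mathfrak h=1$ for $N(1,1)$. The isotropy circle
acts trivially on $\Tv$ and by $z^3$ on $\Th\cong\C^2$, and it commutes with the
$\varphi_\alpha$. Multiplication by $i$ on $\Th$ therefore defines an
$\SU(3)$-invariant section $\tau$ of $\su(2)$. Then $\nabla^c\tau$ is an
invariant $1$-form with values in the plane $\tau^\perp\subset\su(2)$. The
circle acts on this plane with weight $6$, and on the tangent space with weights
$0$ and $3$ only. Hence $\nabla^c\tau=0$. So $\mathfrak h$ commutes with $\tau$,
and $\mathfrak h=\R\,\tau$.
\end{proof}

\begin{NB}
We claim no novelty for the exceptional geometry. The algebra
$\mathfrak u(1)\oplus\su_c(2)$ is one of the cases in Friedrich's classification
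\cite{Fr}, and the holonomy of $\nabla^c$ on homogeneous $3$-Sasakian manifolds
is studied in \cite{Dr}. It is noted in \cite[Remark 1.2]{MS2} that the holonomy
algebra is $\su(2)\oplus\su_c(2)$ outside the naturally reductive case.
\end{NB}

\end{document}
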